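\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\partial}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\win}{w^{\rm in}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of the cyclic asymptotics\\ of the equal mitosis equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bernard, Doumic and Gabriel on the equation
\[\p_tu(t,x)+\p_x\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x),\]
according to which $e^{-t}u(t,\cdot)$ approaches an explicit time-periodic function in a weighted $L^2$ norm. The assumptions, the initial data and the norm are those of the original statement. We write the solution as an average of dilates of its initial value, and keep a single term in the variance of this average. A telescoping sum and dominated convergence then give the result. No compactness argument, spectral theory or ergodic theorem enters the proof of convergence.
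\end{abstract}

\section*{Introduction}

Growth-fragmentation equations describe populations whose members increase in size and split. In most cases the size distribution forgets the shape of the initial state and settles on a steady profile, as was proved by semigroup methods in~\cite{DHT} and by relative entropy in~\cite{MMP}.

A well-known exception occurs when cells grow exponentially and divide into two equal parts. If $B(x)$ is the division rate, the density $u(t,x)$ of cells of size $x>0$ then satisfies
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\p_tu(t,x)+\p_x\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x),\\[2mm]
u(0,x)=\uin(x).
\end{array}\right.
\end{equation}
Bell and Anderson~\cite{BA} observed that the descendants of a cell of initial size $x$ can only have the sizes $2^{-j}xe^t$, so that part of the initial information is never lost. On the spectral side, all the points of $1+\frac{2i\pi}{\log2}\Z$ are eigenvalues~\cite{DHT}.

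Convergence to a periodic regime was established by Greiner and Nagel~\cite{GN} for sizes in a compact interval, through the spectral theory of positive semigroups. The theorem on the whole half-line, with an explicit limit, is due to Bernard, Doumic and Gabriel~\cite[Theorem~2]{BDG}. They use the general relative entropy identity, bound the time derivative of the solution for data in the domain of the generator, extract limit trajectories by the Ascoli and Banach--Alaoglu theorems, and identify them through the entropy dissipation. In the arXiv text the argument ends with this identification of the \emph{weak} limits, and the passage to convergence in norm is not spelled out.

Other approaches have followed. Van Brunt, Almalki, Lynch and Zaidi~\cite{vB} treat monomial rates and smooth data by the Mellin transform. For continuous $B$, Gabriel and Martin~\cite{GM} obtain exponential convergence of measure solutions in weighted total variation norms. They construct the limit from the entropy structure of the dual equation, and apply Harris's theorem on each dyadic orbit $2^\Z x$ at the times $n\log2$. Fonte Sanchez, Gabriel and Mischler~\cite[Section~9]{FGM} study non-mixing growth rates as an application of a general Krein--Rutman theory.

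The purpose of this note is to prove the full theorem of~\cite{BDG} by elementary means. In Section~\ref{sec:average} we solve the equation by iteration, and find that the ratio $e^{-t}u/\cU$ of the solution to the Perron profile evolves by averaging. The proof of convergence, in Section~\ref{sec:conv}, then takes a few lines. If the ratio is bounded, the variance of the average shows that its values $f_n$ at the times $n\log 2$ satisfy $f_n(x)-f_n(x/2)\to0$ almost everywhere. So $f_n$ is close to the function obtained by copying $f_n|_{[1,2)}$ onto every dyadic interval, and this copy lies in the closed span of the dominant modes. We never need to extract a limit. Apart from textbook analysis, the only result we quote is the existence of $\cU$, which is needed to state the theorem.

Several ingredients are borrowed. The Hilbert setting, the balance laws and the Fourier description of the limit come from~\cite{BDG}, and are proved again here. The iteration is Feller's construction of the minimal solution~\cite{Feller}, and the sampling at the times $n\log2$ is as in~\cite{GM}. The variance inequality is a discrete-time form of the quadratic entropy inequality of~\cite{MMP}; for Markov chains, such convexity arguments go back to R\'enyi~\cite{Renyi} and Kendall~\cite{Kendall}. The use of a uniform bound to make up for a degenerate dissipation is the idea behind weak Poincar\'e inequalities~\cite{Liggett,RW}. The simplification proposed here is to combine the variance inequality with the dyadic copy.

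\section{Eigenvectors and averaging formula}\label{sec:average}

\subsection{The dominant eigenvectors}

Throughout, $B$ satisfies the assumptions of~\cite{BDG}:
\begin{equation}\label{hyp:B}
\left\{\begin{array}{l}
B:(0,\infty)\to(0,\infty)\text{ is locally integrable},\\[1mm]
\exists z_0,\gamma_0,K_0>0,\ \forall x<z_0,\quad B(x)\leq K_0x^{\gamma_0},\\[1mm]
\exists z_1,\gamma_1,\gamma_2,K_1,K_2>0,\ \forall x>z_1,\quad K_1x^{\gamma_1}\leq B(x)\leq K_2x^{\gamma_2}.
\end{array}\right.
\end{equation}
The Perron eigenvector is provided by Doumic and Gabriel~\cite[Theorem~1 and Lemma~1]{DG}, whose result reads as follows for a linear growth rate and equal mitosis.

\begin{theorem}[\cite{DG}]\label{th:Perron}
Under Assumption~\eqref{hyp:B}, there is a unique nonnegative $\cU\in L^1(\R_+)$ such that
\[(x\,\cU(x))'+(1+B(x))\,\cU(x)=4B(2x)\,\cU(2x),\qquad\int_0^\infty x\,\cU(x)\,dx=1.\]
It is strictly positive and locally absolutely continuous on $(0,\infty)$, and $x^\alpha\cU\in L^1(\R_+)$ for all $\alpha\geq1$.
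\end{theorem}

For $k\in\Z$ we set
\begin{equation}\label{def:Uk}
\omega=\frac{2\pi}{\log2},\qquad e_k(x)=x^{-ik\omega},\qquad\cU_k=e_k\,\cU,
\end{equation}
and we note that $e_k(2x)=e_k(x)$. We use the complex Hilbert spaces
\[E_2=L^2\Big(\R_+,\frac{x\,dx}{\cU(x)}\Big)\qquad\text{and}\qquad L^2(\mu),\quad\text{where }\mu(dx)=x\,\cU(x)\,dx.\]
The measure $\mu$ is a probability with the same null sets as the Lebesgue measure, and $f\mapsto f\,\cU$ is an isometry from $L^2(\mu)$ onto $E_2$. Without a subscript, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$.

\subsection{Balance laws and uniqueness}

We remove the transport term by setting
\[w(t,x)=e^tx^2u(t,xe^t),\qquad\beta(t,x)=B(xe^t).\]
Equation~\eqref{eq:main} becomes $\p_tw(t,x)=(\beta w)(t,2x)-(\beta w)(t,x)$, that is,
\begin{equation}\label{eq:w}
w(t,x)=w(0,x)+\int_0^t\big[(\beta w)(s,2x)-(\beta w)(s,x)\big]\,ds.
\end{equation}
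By a \emph{solution} we mean a measurable function $u$ such that $\|u(t,\cdot)\|_{E_2}$ is locally bounded on $[0,\infty)$, $Bu$ is locally integrable on $[0,\infty)\times(0,\infty)$, and~\eqref{eq:w} holds for each $t\geq0$ and almost every $x$. For $u\in C(\R_+,E_2)$, this is just Equation~\eqref{eq:main} in the sense of distributions.

In particular $e^t\cU$ is a solution, and the corresponding $w$ is
\[W(t,x)=(xe^t)^2\,\cU(xe^t).\]
We write $\|w\|_1=\int_0^\infty|w|\,\frac{dx}x$. This norm is invariant under dilations.

\begin{lemma}\label{lm:unique}
There is at most one solution with a given initial value. Every solution satisfies
\begin{equation}\label{eq:balance}
e^{-t}(u(t,\cdot),\cU_k)_{E_2}=e^{ik\omega t}(\uin,\cU_k)_{E_2},\qquad k\in\Z,\ t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The total flux is finite:
\[\int_0^t\|(\beta w)(s,\cdot)\|_1\,ds=\int_0^te^{-s}\int_0^\infty B(y)|u(s,y)|\,y\,dy\,ds<\infty.\]
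Indeed, by~\eqref{hyp:B} and Theorem~\ref{th:Perron}, $B^2$ is $\mu$-integrable outside a compact interval $K\subset(0,\infty)$. The Cauchy--Schwarz inequality bounds the part $y\notin K$, and the part $y\in K$ is finite by definition.

We may thus integrate~\eqref{eq:w} against $\overline{e_k}(x)\frac{dx}x$. This measure is invariant under $x\mapsto2x$, so the two flux terms cancel, and the change of variable $y=xe^t$ gives~\eqref{eq:balance}.

Choose for $w$ the representative given by the right-hand side of~\eqref{eq:w}. For almost every $x$ it is locally absolutely continuous in $t$, and
\[\p_t|w|(t,x)\leq(\beta|w|)(t,2x)-(\beta|w|)(t,x).\]
The same cancellation gives $\|w(t,\cdot)\|_1\leq\|w(0,\cdot)\|_1$, and uniqueness follows by linearity.
\end{proof}

\subsection{The solution as an average}

We now construct the solution by sorting the cells according to the number $j$ of divisions in their ancestry.

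\begin{proposition}\label{prop:average}
There are weights $p_j(t,x)\geq0$, strictly positive for $t>0$ and with $\sum_{j\geq0}p_j(t,\cdot)=1$ a.e.\ for each $t$, such that for all $f\in L^2(\mu)$ the solution with $\uin=f\,\cU$ exists and is given by
\begin{equation}\label{eq:average}
u(t,\cdot)=e^t\,\cU\,M_tf,\qquad M_tf(x):=\sum_{j\geq0}p_j(t,x)\,f(2^jxe^{-t}).
\end{equation}
The operators $M_t$ form a strongly continuous contraction semigroup on $L^2(\mu)$. In particular $u\in C(\R_+,E_2)$.
\end{proposition}

\begin{proof}
\emph{The weights.} Define
\[q_0(t,x)=e^{-\int_0^t\beta(r,x)\,dr},\qquad q_j(t,x)=\int_0^te^{-\int_s^t\beta(r,x)\,dr}\,(\beta q_{j-1})(s,2x)\,ds\quad(j\geq1),\]
and
\[p_j(t,xe^t)=q_j(t,x)\,\frac{W(0,2^jx)}{W(t,x)}.\]
These functions are finite because $B$ is locally integrable, and positive for $t>0$ because $B>0$.

Let $0\leq f\in L^1(\mu)$ and $\win=W(0,\cdot)f$. The sums $w_N(t,x)=\sum_{j=0}^Nq_j(t,x)\,\win(2^jx)$ increase to $w(t,x):=W(t,x)\,M_tf(xe^t)$. With $w_{-1}=0$, they satisfy
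\begin{equation}\label{eq:wN}
\p_tw_N(t,x)+(\beta w_N)(t,x)=(\beta w_{N-1})(t,2x),\qquad w_N(0,\cdot)=\win.
\end{equation}
When $f=1$, subtracting~\eqref{eq:wN} from the equation for $W$ gives $w_N\leq W$ by induction. Hence $\sum_jp_j\leq1$.

\medskip

\emph{The series is a solution.} Fix $t$ and let $F_N(x)=\int_0^t(\beta w_N)(s,x)\,ds$, so that
\begin{equation}\label{eq:FN}
w_N(t,x)+F_N(x)=\win(x)+F_{N-1}(2x).
\end{equation}
By induction $F_N(x)\leq\sum_{j=0}^N\win(2^jx)$. Therefore $\|F_N\|_1<\infty$, and $\int_a^{2a}F_N\frac{dx}x\leq\|\win\|_1$ for every $a>0$. Since $F_{N-1}\leq F_N$, integrating~\eqref{eq:FN} gives $\|w_N(t,\cdot)\|_1\leq\|\win\|_1$. By monotone convergence, $\beta w$ is locally integrable, $w$ satisfies~\eqref{eq:w}, and
\[\int M_tf\,d\mu=\|w(t,\cdot)\|_1\leq\|\win\|_1=\int f\,d\mu.\]
Now let $f\in L^2(\mu)$. The Cauchy--Schwarz inequality gives $(M_t|f|)^2\leq M_t(|f|^2)$, so the series in~\eqref{eq:average} converges absolutely a.e.\ and $\|M_tf\|\leq\|f\|$. Writing $f$ as a linear combination of four nonnegative functions, we see that $e^t\cU M_tf$ is a solution.

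\medskip

\emph{The semigroup.} The function $e^t\cU$ is a solution, and so are time translates of solutions. Uniqueness therefore gives $M_t1=1$, which means $\sum_jp_j(t,\cdot)=1$ a.e., and $M_{t+s}=M_tM_s$. Finally $p_0(t,x)\to1$ as $t\to0$. For bounded continuous $f$ this implies $M_tf\to f$ pointwise, hence in $L^2(\mu)$ by dominated convergence. Strong continuity follows by density.
\end{proof}

In this notation, the balance laws~\eqref{eq:balance} and their case $k=0$ read
\begin{equation}\label{eq:balanceM}
(M_tf,e_k)=e^{ik\omega t}(f,e_k),\qquad\int M_tf\,d\mu=\int f\,d\mu.
\end{equation}

\section{Convergence in the weighted $L^2$ norm}\label{sec:conv}

\subsection{The limit space}

Let $X$ be the closed linear span of $(e_k)_{k\in\Z}$ in $L^2(\mu)$, and let $P$ be the orthogonal projection onto $X$.

\begin{lemma}\label{lm:X}
The family $(e_k)_{k\in\Z}$ is orthonormal, and $M_tX\subset X$ for all $t\geq0$. Moreover $X$ contains every bounded measurable function $g$ such that $g(2x)=g(x)$.
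\end{lemma}

\begin{proof}
Taking $f=1$ in~\eqref{eq:balanceM} gives $(1,e_k)=e^{ik\omega t}(1,e_k)$ for all $t$. Hence $(e_l,e_k)=(1,e_{k-l})=\delta_{kl}$. Formula~\eqref{eq:average} gives $M_te_k=e^{ik\omega t}e_k$, so $X$ is invariant. For $g$ as in the statement, $y\mapsto g(e^y)$ is bounded and $\log2$-periodic. By the Fej\'er--Lebesgue theorem, it is the a.e.\ limit of its Fej\'er means, which are bounded by $\sup|g|$. In the variable $x=e^y$ these means are linear combinations of the $e_k$, and they tend to $g$ in $L^2(\mu)$ by dominated convergence.
\end{proof}

\subsection{Convergence}

We can now prove the theorem of Bernard, Doumic and Gabriel.

\begin{theorem}\label{th:main}
Let $B$ satisfy~\eqref{hyp:B} and let $\cU_k$ be given by~\eqref{def:Uk}. For every $\uin\in E_2$, Equation~\eqref{eq:main} has a unique solution $u\in C(\R_+,E_2)$, and
\[\int_0^\infty\bigg|u(t,x)e^{-t}-\sum_{k\in\Z}(\uin,\cU_k)_{E_2}\,e^{\frac{2ik\pi}{\log2}t}\,\cU_k(x)\bigg|^2\frac{x\,dx}{\cU(x)}\xrightarrow[t\to+\infty]{}0.\]
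\end{theorem}

\begin{remark}
In~\cite{BDG} the solution is written $e^tT_t\uin$, where $(T_t)$ is a strongly continuous semigroup on $E_2$. For $\uin$ in the domain of its generator, this function solves~\eqref{eq:main} in the sense of distributions. By Lemma~\ref{lm:unique} and density, $T_t(f\,\cU)=\cU M_tf$ for all $f\in L^2(\mu)$, so the two statements concern the same solution.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Existence and uniqueness were proved in Section~\ref{sec:average}. Let $f=\uin/\cU$. By Lemma~\ref{lm:X} and~\eqref{eq:balanceM} we have $PM_tf=\sum_k(f,e_k)e^{ik\omega t}e_k$, so the integral in the statement is the square of
\[\|M_tf-PM_tf\|=\dist(M_tf,X).\]
The $M_t$ are contractions which preserve $X$, so this distance is nonincreasing in $t$ and $1$-Lipschitz in $f$. It is therefore enough to consider a \emph{bounded} $f$ and to prove that
\[\dist(f_n,X)\to0,\qquad\text{where }f_n=M^nf,\quad M=M_{\log2}.\]
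Writing $p_j(x)$ for $p_j(\log2,x)$, we have
\[f_{n+1}(x)=\sum_{j\geq0}p_j(x)f_n(2^{j-1}x),\qquad|f_n|\leq\sup|f|.\]

For probability weights $(p_j)$ and a bounded complex sequence $(a_j)$, the variance satisfies
\[\sum_jp_j|a_j|^2-\Big|\sum_jp_ja_j\Big|^2=\sum_{j<l}p_jp_l\,|a_j-a_l|^2\geq p_0p_1|a_1-a_0|^2.\]
Take $a_j=f_n(2^{j-1}x)$ and integrate against $\mu$. Since $\int M(|f_n|^2)\,d\mu=\|f_n\|^2$ by~\eqref{eq:balanceM}, we get
\begin{equation}\label{eq:key}
\|f_n\|^2-\|f_{n+1}\|^2\geq\int p_0(x)p_1(x)\,|f_n(x)-f_n(x/2)|^2\,\mu(dx).
\end{equation}
The left-hand sides telescope, so that
\[\int p_0(x)p_1(x)\sum_{n\geq0}|f_n(x)-f_n(x/2)|^2\,\mu(dx)\leq\|f\|^2.\]
As $p_0p_1>0$, the series converges a.e., and thus $f_n(x)-f_n(x/2)\to0$ a.e. Discarding the countably many dyadic dilates of the exceptional set and adding finitely many such differences, we obtain, for almost every $x$,
\begin{equation}\label{eq:orbit}
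f_n(x)-f_n(2^{-m}x)\xrightarrow[n\to\infty]{}0\qquad\text{for all }m\in\Z.
\end{equation}

Now copy the values of $f_n$ on $[1,2)$ onto every dyadic interval:
\[g_n(x):=f_n(2^{-m}x)\qquad\text{for }x\in[2^m,2^{m+1}),\ m\in\Z.\]
Then $g_n\in X$ by Lemma~\ref{lm:X}. Moreover $|f_n-g_n|\leq2\sup|f|$, and $f_n-g_n\to0$ a.e.\ by~\eqref{eq:orbit}. Since $\mu$ is finite, dominated convergence gives
\[\dist(f_n,X)\leq\|f_n-g_n\|\longrightarrow0.\qedhere\]
\end{proof}

\section*{Discussion}

Inequality~\eqref{eq:key} only compares sizes on the same dyadic orbit, so it provides no regularity in $x$ and no strong compactness. The proof needs neither, because it estimates the distance to $X$ by an explicit element $g_n$ of $X$, which is allowed to depend on $n$. The balance laws then identify the nearest point of $X$.

The growth conditions in~\eqref{hyp:B} were used only to obtain $\cU$ and to know that $B^2$ is $\mu$-integrable outside a compact interval. Once the averaging formula is available, the only further property of $B$ that matters is $p_0p_1>0$. This is why $B$ need not be continuous, nor locally bounded from above or away from zero.

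Like the original statement, Theorem~\ref{th:main} contains no rate of convergence. For continuous division rates, exponential rates in other norms are obtained in~\cite{GM}; the present argument does not recover them.

\end{document}
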